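\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Ancient solutions with nonnegative isotropic curvature]{Four-Dimensional Ancient Ricci Flows with Nonnegative Isotropic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Hamilton-Ivey type pinching estimate for complete
four-dimensional Ricci flows whose isotropic curvature is bounded from
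below, and deduce that every complete four-dimensional ancient solution
with nonnegative isotropic curvature has nonnegative curvature operator.
No curvature bound, noncollapsing or uniform pinching is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g(t))$, $t\in(-\infty,0]$, be a complete ancient solution of the
Ricci flow $\partial_tg=-2\Ric$. It has \emph{nonnegative isotropic
curvature} if at every point
$$\iota:=\min\,(R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234})\ge0,$$
where the minimum is over orthonormal four-frames. It is \emph{uniformly
PIC} if $\iota\ge\gamma|\Rm|>0$ for a constant $\gamma$.

Ancient solutions model the singularities of the flow, and a basic problem
is to decide when they are nonnegatively curved. In dimension 3 they always
are. This follows from the pinching estimate of Hamilton \cite{Ha95} and
Ivey \cite{Iv}, in the local form due to B.-L. Chen \cite{Ch}. Z.-H. Zhang
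\cite{Z1} extended Chen's argument to higher dimensions when the Weyl tensor
vanishes, and used it to classify the locally conformally flat gradient
shrinking solitons. The Eguchi-Hanson metric shows that some hypothesis is
needed in dimension 4.

Unlike conformal flatness, the condition $\iota\ge0$ is preserved by the flow
on closed manifolds. In dimension 4, Hamilton \cite{Ha97} proved a pinching
estimate on closed manifolds with $\iota>0$, whose constants depend on the
initial uniform pinching. Nonnegativity of the curvature operator was later
obtained for uniformly PIC steady solitons by Brendle \cite{B14}, and for
uniformly PIC ancient solutions of bounded curvature by Brendle-Naff
\cite[Proposition A.2]{BN}. Cho-Li removed the curvature bound.

\begin{theorem}[{\cite[Section 4]{CL}}]\label{thm:CL}
A complete four-dimensional ancient solution which is uniformly PIC, or
which is K\"ahler and has nonnegative isotropic curvature, has nonnegative
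curvature operator.
\end{theorem}

The corresponding results on ancient solutions in higher dimensions
\cite{B19,CL}, including the recent work of Brendle-Tsiamis \cite{BT}, also
assume uniform pinching. This is a strong restriction. It excludes
$S^2\times\mathbb R^2$, the product of the Bryant soliton with a line, and the
four-dimensional steady solitons of Lai \cite{La}. Moreover, the uniformly
PIC case of Theorem \ref{thm:CL} is proved through Hamilton's eigenvalue
inequality $b_3^2\le a_1c_1$, which is false on $S^2\times\mathbb R^2$.

Less is known without uniformity. Li-Ni-Wang \cite{LNW} classified the
four-dimensional gradient shrinking solitons with $\iota\ge0$. For general
four-dimensional ancient solutions with $\iota\ge0$, Cho-Li \cite{CL} showed
that the two diagonal blocks of the curvature operator are nonnegative, and
Cao-Xie \cite{CX} showed that the Ricci tensor is 2-nonnegative and that
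$|\Rm|\le R$. As far as we know, even $\Ric\ge0$ has remained open, also for
steady solitons with $\iota>0$. We settle the problem in dimension 4.

\begin{theorem}\label{thm:main}
Every complete four-dimensional ancient solution of the Ricci flow with
nonnegative isotropic curvature has nonnegative curvature operator.
\end{theorem}

Since ancient solutions have $R\ge0$ \cite{Ch}, this includes the case of
vanishing Weyl tensor. Theorem \ref{thm:main} follows from a pinching
estimate with universal constants. Let $\nu$ be the least eigenvalue of the
curvature operator.

\begin{theorem}\label{thm:HI}
For every $\varepsilon>0$ there are $\delta>0$ and $\Lambda<\infty$, depending
only on $\varepsilon$, with the following property. If $(M^4,g(t))$,
$t\in[0,T]$, is a complete Ricci flow and $\iota\ge-\delta|R|-K$ on
$M\times[0,T]$ for a constant $K\ge0$, then
$$\nu\ge-\varepsilon|R|-\Lambda\Big(K+\frac1t\Big)\qquad\text{on }M\times(0,T].$$
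\end{theorem}

We follow the scheme of Chen and Zhang. They improve the inequality
$R+m\nu\ge0$ by induction on $m$. At each step an algebraic estimate turns
the previous inequality into a quadratic reaction term for the next one, and
this term absorbs the errors of a cutoff function. In place of $R+m\nu$ we
use
\begin{multline}\label{eq:family}
R_{1313}+\lambda^2R_{1414}+R_{2323}+\lambda^2R_{2424}-2\lambda R_{1234}\\
+\tfrac12\theta_m(1-\lambda^2)(\Ric_{11}+\Ric_{22}),\qquad|\lambda|\le1,
\end{multline}
where $\theta_m$ decreases to $0$. An expression of this form occurs in
Brendle's second family of cones \cite[Section 4]{B19}, where it is combined
with a B\"ohm-Wilking transformation and with uniform pinching. Our main
point is that in dimension 4 the induction closes without either.

The paper has three sections. Section 2 contains two algebraic lemmas. The
first is the inductive step for \eqref{eq:family}, and the second leads from
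the limiting inequality to the full curvature operator. In Section 3 we
prove Theorems \ref{thm:main} and \ref{thm:HI}, and apply them to blow-up
limits and steady solitons. We do not treat dimensions $n\ge5$.

\section{Two Algebraic Lemmas}

Identify $\wedge^2\mathbb R^4=\wedge^+\oplus\wedge^-$ with $\mathfrak{so}(4)$,
and orient each summand so that its Lie bracket is $\sqrt2$ times the cross
product. A \emph{frame} is a pair of oriented orthonormal bases
$x_1,x_2,x_3$ of $\wedge^+$ and $y_1,y_2,y_3$ of $\wedge^-$. An algebraic
curvature operator $S$ and the reaction term $Q(S)=S^2+S^\#$ have the block
forms \cite{Ha86}
$$S=\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad
Q(S)=\begin{pmatrix}A^2+2A^\#+BB^t&AB+BC+2B^\#\\
(AB+BC+2B^\#)^t&C^2+2C^\#+B^tB\end{pmatrix}.$$
Here $\#$ on a $3\times3$ block denotes the cofactor matrix, and
$\tr A=\tr C=:\tau$. In a frame we write
$$A=\begin{pmatrix}A_0&p\\p^t&A_{33}\end{pmatrix},\qquad
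B=\begin{pmatrix}B_0&u\\v^t&B_{33}\end{pmatrix},\qquad
C=\begin{pmatrix}C_0&q\\q^t&C_{33}\end{pmatrix},$$
with $p,q,u,v\in\mathbb R^2$, and we define linear functions of $S$ by
$$a=\tr A_0,\qquad c=\tr C_0,\qquad b=-\tr B_0,\qquad r=\tau+B_{33},$$
$$F_\theta=\frac12\Big(sa+\frac cs\Big)-b+\theta r\qquad(s>0,\ \theta\ge0).$$
For $|\lambda|<1$, the expression \eqref{eq:family} is a positive multiple of
$F_{\theta_m}$ with $s=\frac{1+\lambda}{1-\lambda}$. We will work only with
$F_\theta$.

We denote Euclidean norms by $|\cdot|$, the operator norm by $\|\cdot\|$, and
the value of a linear function at $Q(S)$ by a dot. The block formula gives
$\dot\tau=\tau^2+|B|^2$ and
\begin{equation}\label{eq:dots}
\begin{aligned}
\dot a&=|A_0|^2+|B_0|^2+2aA_{33}+|u|^2-|p|^2,\\
\dot c&=|C_0|^2+|B_0|^2+2cC_{33}+|v|^2-|q|^2,\\
-\dot b&=\tr(A_0B_0+B_0C_0)-2bB_{33}+p\cdot v+q\cdot u-2u\cdot v,\\
\dot r&=r^2-(a+c)B_{33}+b^2+(B_{12}-B_{21})^2+|u|^2+|v|^2+p\cdot u+q\cdot v.
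\end{aligned}
\end{equation}

We will use the following closed, convex, $SO(4)$-invariant cones. The
inequalities are required in all frames and for all $s>0$.
\begin{gather*}
\cK_0=\{a\ge0,\ c\ge0\},\qquad \cK_1=\cK_0\cap\{r\ge0\},\qquad
\cK_2=\cK_1\cap\{A\ge0,\ C\ge0\},\\
\cC_\theta=\cK_2\cap\{F_\theta\ge0\},\qquad \cP=\{S\ge0\}.
\end{gather*}
All of them contain $\cP$, so the identity $I$ is an interior point of each.
The cone $\cK_0$ is that of nonnegative isotropic curvature \cite{Ha97}. The
condition $r\ge0$ means $\|B\|\le\tau$. On $\cK_1$ we have
$\|A\|,\|B\|,\|C\|\le\tau$ and $r\le2\tau$.

The proof of the first lemma starts from the first and second variations of
the frame, as in \cite{BS,Ng}.

\begin{lemma}\label{lem:key}
Let $0<\theta\le1$, and let $S\in\cK_2$ with $A>0$ and $C>0$. Suppose that the
minimum of $F_\theta(S)$ over all frames and all $s>0$ is $-\psi<0$. Then at
any minimizer
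$$\dot F_\theta\ge\frac\theta2(\theta r+\psi)^2-\psi r.$$
\end{lemma}

\begin{proof}
Minimality in $s$ gives $sa=c/s=:e>0$. Put
$$\mu=\theta r+\psi>0,\qquad N=\frac{s+s^{-1}}2,\qquad D=\frac{s-s^{-1}}2,$$
$$k=\frac{A_{33}+C_{33}}2-B_{33},\qquad k'=\frac{A_{33}+C_{33}}2+B_{33},\qquad
d=\theta N(k-k').$$
From $F_\theta=-\psi$ and $\tr A=\tr C$ we get
\begin{equation}\label{eq:rel}
b=e+\mu,\qquad a+c=2Ne,\qquad r=k'+Ne,\qquad A_{33}-C_{33}=2De.
\end{equation}

Given $\xi,\zeta\in\mathbb R^2$ and $\rho,\phi\in\mathbb R$, we vary the
minimizer with a parameter $t$. Rotate the $x_i$ by the one-parameter group
with generator $x_i\mapsto\xi_ix_3$ $(i=1,2)$,
$x_3\mapsto-\xi_1x_1-\xi_2x_2$, and rotate the $y_i$ in the same way using
$\zeta$. Then rotate the new pair $y_1,y_2$ through the angle $t\phi$, and
replace $s$ by $s\exp(t\rho)$. The vanishing of the first variation in $\xi$
and $\zeta$ gives
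\begin{equation}\label{eq:first}
sp=\theta u-v,\qquad q/s=\theta v-u.
\end{equation}
The coefficient of $t^2$ in $F_\theta$ is nonnegative. With
$\xi\times v=\xi_1v_2-\xi_2v_1$, it equals
\begin{align*}
&\frac s2\big(|\xi|^2A_{33}-\xi^tA_0\xi\big)
+\frac1{2s}\big(|\zeta|^2C_{33}-\zeta^tC_0\zeta\big)
+(\xi\cdot\zeta)B_{33}-\frac12\xi^tB_0\xi-\frac12\zeta^tB_0\zeta\\
&\quad+\theta\Big(\xi^tB_0\zeta-\frac{|\xi|^2+|\zeta|^2}2B_{33}\Big)
+\frac e2\rho^2+\rho\Big(sp\cdot\xi-\frac{q\cdot\zeta}s\Big)
+\frac b2\phi^2+\phi(\xi\times v-\zeta\times u).
\end{align*}
Define vectors in $\mathbb R^2$ by
$$P=\sqrt s\,p,\quad P'=\frac q{\sqrt s},\quad V=-(P+P'),\quad
w=\sqrt s\,u+\frac v{\sqrt s},\quad Z=\theta\Big(\frac u{\sqrt s}+\sqrt s\,v\Big).$$
By \eqref{eq:first},
\begin{equation}\label{eq:vec}
w=V+Z,\qquad \theta\big(sP+s^{-1}P'\big)=\theta^2V-(1-\theta^2)Z.
\end{equation}
For a unit vector $n\in\mathbb R^2$ take $\xi=-n/\sqrt s$, $\zeta=\sqrt s\,n$,
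$\rho=-V\cdot n/e$ and $\phi=n\times w/b$. Summing the second variation over
$n=(1,0)$ and $n=(0,1)$, we obtain
\begin{equation}\label{eq:second}
\Gamma:=2k+d+N\mu+\theta b\ \ge\ \frac{|V|^2}{2e}+\frac{|V+Z|^2}{2b}.
\end{equation}

Next we compute $\dot F_\theta$ from \eqref{eq:dots}. We drop
$\theta(B_{12}-B_{21})^2$ and divide the remaining terms into three groups.
The terms containing the matrices $A_0,B_0,C_0$ are
$$\frac1{2s}|sA_0+B_0|^2+\frac s2|s^{-1}C_0+B_0|^2\ge\frac N2\mu^2,$$
because both of these $2\times2$ matrices have trace $-\mu$. By
\eqref{eq:first}, the terms containing $p,q,u,v$ add up to
$$-|w|^2+w\cdot Z+\frac{\theta^2}2\Big(\frac{|u|^2}s+s|v|^2\Big)
\ge-|V|^2-V\cdot Z+\frac14|Z|^2.$$
By \eqref{eq:rel}, the other terms are
$$e(k+k')+(b+\theta Ne)(k-k')+\theta r^2+\theta b^2
=(e+b)k+Ne\mu+ed+\theta b^2-\psi r.$$
Adding the three groups and using the definition of $\Gamma$, we find
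\begin{equation}\label{eq:sum}
\dot F_\theta\ge\frac\theta2\mu b-\psi r+G-\frac{\mu d}2,\qquad
G:=\frac{e+b}2\,\Gamma-|V|^2-V\cdot Z+\frac14|Z|^2.
\end{equation}
Since $b\ge\mu$, it remains to prove the following.

\smallskip\noindent{\bf Claim.} \emph{$G\ge\mu d/2$.}\smallskip

Let $\lambda=\mu/e$. Inserting \eqref{eq:second} into $G$ gives
\begin{equation}\label{eq:G}
G\ge\frac{|\lambda V-Z|^2}{4(1+\lambda)}+\frac12|Z|^2\ge0.
\end{equation}
So we may assume $d>0$, that is, $k>k'$. Then $k>0$, since
$k+k'=A_{33}+C_{33}>0$. There are two cases.

\smallskip
Case 1) $|V|^2\le2k(e+\mu/3)$. Write
$\frac{e+b}2\Gamma=e\Gamma+\frac\mu2\Gamma$ and apply \eqref{eq:second} to the
first summand only. This gives
$$G\ge\frac\mu2\Big(\Gamma-\frac{|V+Z|^2}b\Big)+\frac34|Z|^2.$$
By the Cauchy-Schwarz inequality,
$$\frac{|V+Z|^2}b\le\frac{|V|^2}{e+\mu/3}+\frac{|Z|^2}{2\mu/3}
\le2k+\frac{3|Z|^2}{2\mu}.$$
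Hence $G\ge\frac\mu2(\Gamma-2k)\ge\frac\mu2d$.

\smallskip
Case 2) $|V|^2>2k(e+\mu/3)$. Since $A$ and $C$ are nonnegative, we have
$|p|^2\le aA_{33}$ and $|q|^2\le cC_{33}$, that is,
$$|P|^2\le eA_{33},\qquad|P'|^2\le eC_{33}.$$
In particular $|V|^2\le2e(k+k')$, which forces $k'>0$. By \eqref{eq:rel}, $D$
has the sign of $A_{33}-C_{33}$. Therefore
$$D\big(|P|^2-|P'|^2\big)\ge-|D|\,e\min(A_{33},C_{33})\ge-\frac{Ne}2(k+k').$$
Take the inner product of the second identity in \eqref{eq:vec} with
$P+P'=-V$. Using $k>k'>0$, we get
\begin{align*}
(1-\theta^2)V\cdot Z&=\theta^2|V|^2+\theta\Big(N|V|^2+D\big(|P|^2-|P'|^2\big)\Big)\\
&\ge\theta Ne\Big(2k+\frac{2\lambda}3k-\frac{k+k'}2\Big)
\ge\frac{3+\lambda}2\,ed>0.
\end{align*}
Thus $\theta<1$ in this case, and $V\cdot Z\ge\frac{3+\lambda}2ed$. On the
other hand,
$$\frac{|\lambda V-Z|^2}{4(1+\lambda)}+\frac{1+\lambda}{2(3+\lambda)}|Z|^2
\ge\frac{|\lambda V-Z|\,|Z|}{\sqrt{2(3+\lambda)}}
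\ge\frac{(\lambda V-Z)\cdot Z}{3+\lambda}.$$
Add $|Z|^2/(3+\lambda)$ to both ends and use \eqref{eq:G}. We conclude that
$$G\ge\frac{\lambda\,V\cdot Z}{3+\lambda}\ge\frac{\mu d}2.$$
This proves the claim and the lemma.
\end{proof}

For the second lemma, extend the inner product $(\cdot,\cdot)$ complex
bilinearly to $\wedge^+_{\mathbb C}\oplus\wedge^-_{\mathbb C}$, and write
$S[\omega]=(S\omega,\bar\omega)$. Let $\mathcal N^\pm$ be the set of
$X\in\wedge^\pm_{\mathbb C}$ with $(X,X)=0$. Any $X\in\mathcal N^+$ and
$Y\in\mathcal N^-$ have the form $X=\alpha(x_1+ix_2)$, $Y=\beta(y_1+iy_2)$ in
some frame, with $\alpha,\beta\ge0$, and then
$S[X+Y]=\alpha^2a+\beta^2c-2\alpha\beta b$. Hence
\begin{equation}\label{eq:C0}
\cC_0=\{S\in\cK_2:\ S[X+Y]\ge0\text{ for all }X\in\mathcal N^+,\ Y\in\mathcal N^-\}.
\end{equation}
The inequality $S^\#[\omega]\ge0$ below is Wilking's \cite{Wi}, and we recall
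his proof. Related improvements for ancient solutions, which reach
nonnegative complex sectional curvature, are \cite[Lemma 4.2]{BCW} and
\cite[Proposition 6.2]{LN}.

\begin{lemma}\label{lem:lie}
Let $\Sigma$ be either $\mathcal N^-$ or $\wedge^-_{\mathbb C}$, and let
$$\Omega=\{X+Y:\ X\in\wedge^+_{\mathbb C},\ (X,X)=1,\ Y\in\Sigma\}.$$
Suppose that $S\in\cK_2$ and $S[X+Y]\ge0$ for all $X\in\mathcal N^+$ and
$Y\in\Sigma$. Then:

(i) $S[\omega]\ge-\tau$ for all $\omega\in\Omega$;

(ii) if $S[\,\cdot\,]$ attains its minimum $-\psi$ on $\Omega$ at $\omega$,
then $Q(S)[\omega]\ge\psi^2$.

\noindent The same holds with $\wedge^+$ and $\wedge^-$ interchanged.
\end{lemma}

\begin{proof}
(i) Fix $Y\in\Sigma$ and let $H[X]=\inf_{z\in\mathbb C}S[X+zY]$ for
$X\in\wedge^+_{\mathbb C}$. If $S[Y]>0$, then
$H[X]=S[X]-|(SX,\bar Y)|^2/S[Y]$. If $S[Y]=0$, the hypothesis forces
$(SX,\bar Y)=0$ on $\mathcal N^+$, which spans $\wedge^+_{\mathbb C}$, and so
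$H[X]=S[X]$. In both cases $H$ is a Hermitian form which is nonnegative on
$\mathcal N^+$ and satisfies $H\le A$.

If $(X,X)=1$, then $X=\cosh t\,x_1+i\sinh t\,x_2$ with $x_1,x_2$ real and
orthonormal. Put $X_\pm=x_1\pm ix_2\in\mathcal N^+$. Then
$2(H[x_1]+H[x_2])=H[X_+]+H[X_-]\ge0$, and therefore
$$H[X]=\frac{e^{2t}}4H[X_+]+\frac{e^{-2t}}4H[X_-]+\frac{H[x_1]-H[x_2]}2
\ge-H[x_2]\ge-\tau.$$

(ii) Write $\omega=X+Y$. Multiplying $Y$ by complex numbers shows that
$(Y,S\bar\omega)=0$, so $(X,S\bar\omega)=-\psi$. Varying $X$ in the quadric
$(X,X)=1$ shows that the $\wedge^+$ component of $S\bar\omega$ is a multiple
of $X$. It thus equals $-\psi X$, and
$S^2[\omega]=|S\bar\omega|^2\ge\psi^2|X|^2\ge\psi^2$.

The set $\Omega$ is invariant under the adjoint action of $SO(4,\mathbb C)$.
Adding the second variations of $S[\omega]$ along $\exp(t\chi)$ and
$\exp(it\chi)$ gives $S[\ad_\omega\chi]\ge0$ for every
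$\chi\in\mathfrak{so}(4,\mathbb C)$. So $S$ is nonnegative on the image of
$\ad_\omega$. Being real, it is also nonnegative on the image of
$\ad_\omega^*=-\ad_{\bar\omega}$. Hence $\ad_\omega S\ad_\omega^*$ is a
nonnegative Hermitian operator, and $S$ is nonnegative on its image. It
follows that $S^\#[\omega]=\frac12\tr(\ad_\omega S\ad_\omega^*S)\ge0$.
\end{proof}

\section{The Proof of the Main Theorems}

After passing to a double cover we may assume that $M$ is oriented. Write
$\Box=\partial_t-\Delta$. We normalize the curvature operator as in
\cite{Ha86}, so that in moving frames
$$\Box\Rm=Q(\Rm),\qquad\tau=\tau(\Rm)=R/2,\qquad\Box\tau\ge\tau^2,$$
and $\iota$ is the minimum of $a$ and $c$ over all frames. We say that a
continuous function $h$ satisfies $\Box h\le f$ at a point if some smooth
function, which touches $h$ from below at that point, satisfies this
inequality there. A frame at a point is always extended by radial parallel
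transport in space and as a moving frame in time. Then
$\Box\,\ell(\Rm)=\ell(Q(\Rm))$ at that point for every linear function
$\ell$.

We begin with Chen's localization \cite{Ch}; see also
\cite[Corollary 2.4]{CL}.

\begin{proposition}\label{prop:chen}
Let $(M^4,g(t))$, $t\in[0,T]$, be a complete Ricci flow, and let $\gamma>0$.
If $h$ is continuous and $\Box h\le-\gamma h^2$ wherever $h>0$, then
$h\le1/(\gamma t)$.
\end{proposition}

\begin{proof}
Fix $x_0\in M$, and choose $r_0>0$ with $\Ric\le3r_0^{-2}$ on $B_t(x_0,r_0)$
for all $t\in[0,T]$. By \cite[Lemma 8.3]{Pe},
$\Box d_t(x_0,\cdot)\ge-5/r_0$ in the barrier sense outside these balls. Let
$\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$, with $(\chi')^2/\chi$ bounded. For $\rho>\max(r_0,1)$, the
function $\varphi=\chi(d_t(x_0,\cdot)/\rho)$ has compact support and satisfies
$\Box\varphi+2|\nabla\varphi|^2/\varphi\le L/\rho$, with $L$ independent of
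$\rho$. At a positive maximum of $t\varphi h$ we have
$$0\le\Box(t\varphi h)\le\varphi h-\gamma t\varphi h^2+Lth/\rho.$$
So $\gamma t\varphi h\le1+LT/\rho$ everywhere. Let $\rho\to\infty$.
\end{proof}

It is convenient to have a notation for one step of the induction. Let $\cK$
and $\cK'$ be closed, convex, $SO(4)$-invariant cones containing $\cP$. We
write $\cK\Rightarrow\cK'$ if for every $\varepsilon\in(0,1]$ there is
$\delta\in(0,\frac14]$ such that every complete four-dimensional Ricci flow
with
\begin{equation}\label{eq:hyp}
\Rm+\delta(|\tau|+1)I\in\cK\quad\text{on }M\times[0,1/\delta]
\end{equation}
satisfies $\Rm+\varepsilon(|\tau|+1)I\in\cK'$ at time $1/\delta$.

This relation is transitive. Indeed, suppose that $\delta_1$ works for
$\cK'\Rightarrow\cK''$ with the given $\varepsilon$, and that $\delta_2$ works
for $\cK\Rightarrow\cK'$ with $\delta_1$ in place of $\varepsilon$. Let
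$1/\delta=1/\delta_1+1/\delta_2$. Apply $\cK\Rightarrow\cK'$ on every time
interval of length $1/\delta_2$, and then $\cK'\Rightarrow\cK''$ on
$[1/\delta_2,1/\delta]$.

In the next two proofs we assume \eqref{eq:hyp} and work on the time
interval $[\frac1{2\delta},\frac1\delta]$. There $\tau\ge-2\delta\ge-\frac12$,
by Proposition \ref{prop:chen} applied to $-\tau$. So the smooth function
$\sigma=\tau+2$ satisfies
\begin{equation}\label{eq:sigma}
|\tau|+1\le\sigma\le2(|\tau|+1),\qquad\Box\sigma\ge0,\qquad
\Rm+\delta\sigma I\in\cK.
\end{equation}

The first step is a quantitative form of an argument of Cao-Xie \cite{CX}.

\begin{proposition}\label{prop:ric}
$\cK_0\Rightarrow\cK_1$.
\end{proposition}

\begin{proof}
Let $\eta=\varepsilon/2$, $\delta=\eta^2/16$, $h_0=\|B\|-\tau$ and
$h=h_0-\eta\sigma$. At a point where $h>0$, choose a frame with
$B_{33}=-\|B\|$. Then $u=v=0$, $r=-h_0$ and $\sigma<h_0/\eta$. Also
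$a+c\ge-4\delta\sigma$ by \eqref{eq:sigma}. So \eqref{eq:dots} gives
$$\dot r\ge h_0^2-4\delta\sigma(h_0+\sigma)
\ge\Big(1-\frac{8\delta}{\eta^2}\Big)h_0^2\ge\frac12h^2.$$
Hence $\Box h\le-\frac12h^2$ wherever $h>0$. By Proposition \ref{prop:chen},
$h\le4\delta\le\eta\sigma$ at time $1/\delta$. At that time
$\|B\|\le\tau+2\eta\sigma$, so $\Rm+\eta\sigma I\in\cK_1$. Finally,
$\eta\sigma\le\varepsilon(|\tau|+1)$.
\end{proof}

All the other steps come from one criterion. The families of linear
functions that we need are unbounded, since $s$ and $\omega$ range over
noncompact sets. Adding a small multiple of $I$ to $\Rm$ may therefore
produce a large error term. We control it by averaging over many such
multiples.

\begin{proposition}\label{prop:step}
Let $\cK$ be a closed, convex, $SO(4)$-invariant cone with
$\cP\subset\cK\subset\cK_1$. Let $\cL$ be an $SO(4)$-invariant family of linear
functions which are nonnegative on $\cP$, and put
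$$\Psi(S)=\sup\{-\ell(S):\ \ell\in\cL\cup\{0\}\}.$$
Assume that there are constants $L_0,\gamma>0$ such that:

(i) $\Psi(S)\le L_0\tau(S)$ for all $S\in\cK$;

(ii) if $S\in\cK+(0,\infty)I$ and $\Psi(S)>0$, then some $\ell\in\cL$ satisfies
$\ell(S)=-\Psi(S)$ and $\ell(Q(S))\ge\gamma\Psi(S)^2$.

\noindent Then $\cK\Rightarrow\cK'$, where $\cK'=\cK\cap\{\Psi=0\}$.
\end{proposition}

\begin{proof}
We write $L$ for constants that depend only on $L_0$. By (i), every
$\ell\in\cL$ is at least $-L$ on a fixed ball around $I$. So for every
algebraic curvature operator $E$,
\begin{equation}\label{eq:norm}
|\ell(E)|\le L(1+\ell(I))|E|.
\end{equation}
Given $\varepsilon$, there is $\eta>0$ such that
\begin{equation}\label{eq:cpt}
S+\tfrac\varepsilon4I\in\cK'\quad\text{whenever }S\in\cK,\ \tau(S)\le4,\
\Psi(S)\le2\eta.
\end{equation}
This holds because $\cK\cap\{\tau\le4\}$ is compact, $\Psi$ is lower
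semicontinuous, and $\cK'+\frac\varepsilon4I$ lies in the interior of $\cK'$.

Let $J$ be a positive integer, to be chosen below, and let $\delta$ satisfy
$2^J\delta\le\varepsilon/4$ and $2\delta\le\gamma\eta$. For $0\le j\le J$
define
$$S_j=\Rm+2^j\delta\sigma I\in\cK,\qquad\psi_j=\Psi(S_j).$$
Then $\tau(S_j)\le4\sigma$. Hence $|S_j|,|\Rm|\le L\sigma$ and
$0\le\psi_J\le\dots\le\psi_0\le L\sigma$. For $j\ge1$ the function $\psi_j$ is
continuous, because $S_j$ lies in the interior of $\cK$, where the convex
function $\Psi$ is finite.

Fix a point of space-time. For $j\ge1$ choose $\ell_j$ for $S_j$ as in (ii),
taking $\ell_j=0$ if $\psi_j=0$. Then
$\psi_{j-1}\ge-\ell_j(S_{j-1})=\psi_j+2^{j-1}\delta\sigma\,\ell_j(I)$. Summing
over $j$, we get
\begin{equation}\label{eq:tele}
\sum_{j=1}^J2^j\delta\,\ell_j(I)\le\frac{2\psi_0}\sigma\le L.
\end{equation}
Moreover,
$$\Box S_j=Q(\Rm)+2^j\delta(\Box\tau)I=Q(S_j)+E_j,\qquad
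|E_j|\le L2^j\delta\sigma^2.$$
The function $-\ell_j(S_j)$ touches $\psi_j$ from below. So by (ii),
\eqref{eq:norm} and \eqref{eq:tele}, the average
$\bar\psi=\frac1J\sum_{j=1}^J\psi_j$ satisfies
$$\Box\bar\psi\le\frac1J\sum_{j=1}^J
\Big(-\gamma\psi_j^2+L2^j\delta\sigma^2\big(1+\ell_j(I)\big)\Big)
\le-\gamma\bar\psi^2+\frac LJ\sigma^2.$$
The last constant $L$ is independent of $J$ and $\delta$, and we choose $J$
so that $L/J\le\gamma\eta^2$. Then $h=\bar\psi-\eta\sigma$ satisfies
$\Box h\le-\gamma h^2$ wherever $h>0$. By Proposition \ref{prop:chen},
$h\le2\delta/\gamma\le\eta\sigma$ at time $1/\delta$, and thus
$\psi_J\le\bar\psi\le2\eta\sigma$. Applying \eqref{eq:cpt} to $S_J/\sigma$ gives
$\Rm+\frac\varepsilon2\sigma I\in\cK'$. By \eqref{eq:sigma}, this proves the
proposition.
\end{proof}

We can now carry out the induction.

\begin{proposition}\label{prop:ind}
$\cK_0\Rightarrow\cC_0$.
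\end{proposition}

\begin{proof}
We first show $\cK_1\Rightarrow\cK_2$, following the observation in \cite{CL}.
Let $\cL$ consist of $A_{33}$ and $C_{33}$ in all frames. Then $\Psi\le\tau$ on
$\cK_1$. If $A_{33}=-\psi<0$ is the least eigenvalue of $A$, then $p=0$, and
$A_0\ge0$ because $A$ is 2-nonnegative. So
$\dot A_{33}\ge\psi^2+2\det A_0\ge\psi^2$. The same holds for $C$, and
Proposition \ref{prop:step} applies.

Define $\theta_0=1$, and define $\theta_m>0$ by
$$\theta_m+\tfrac14\theta_m^3=\theta_{m-1}.$$
This sequence decreases to $0$. We claim that
$\cK_2\Rightarrow\cC_{\theta_0}$, and that
$\cC_{\theta_{m-1}}\Rightarrow\cC_{\theta_m}$ for $m\ge1$. Let $\cL$ consist of
the functions $F_{\theta_m}$, for all frames and all $s>0$. On $\cK_2$ we have
$F_{\theta_m}\ge-b\ge-2\tau$, which is condition (i) of Proposition
\ref{prop:step}. For $S$ as in condition (ii), $A$ and $C$ are positive
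definite, so the minimum $-\psi$ of $F_{\theta_m}$ is attained. At a minimizer
put $\mu=\theta_mr+\psi$. If $m=0$, then $\psi r\le\mu^2/4$. If $m\ge1$, the
previous inequality $F_{\theta_{m-1}}\ge0$ gives
$\psi\le(\theta_{m-1}-\theta_m)r=\theta_m^3r/4$. In both cases
$\psi r\le\theta_m\mu^2/4$, and Lemma \ref{lem:key} yields
$$\dot F_{\theta_m}\ge\frac{\theta_m}4\mu^2\ge\frac{\theta_m}4\psi^2.$$
This proves the claim. By Proposition \ref{prop:ric} and transitivity,
$\cK_0\Rightarrow\cC_{\theta_m}$ for every $m$.

If $S\in\cC_\theta$, then $S+\theta\tau(S)I\in\cC_0$, since $r\le2\tau$ and
$F_0(I)\ge2$. Given $\varepsilon\in(0,1]$, choose $m$ with
$4\theta_m\le\varepsilon/2$, and take the $\delta$ given by
$\cK_0\Rightarrow\cC_{\theta_m}$ for $\varepsilon/2$. At time $1/\delta$ the
operator $S=\Rm+\frac\varepsilon2(|\tau|+1)I$ lies in $\cC_{\theta_m}$ and has
$\tau(S)\le4(|\tau|+1)$. Hence $\Rm+\varepsilon(|\tau|+1)I\in\cC_0$.
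\end{proof}

\begin{proposition}\label{prop:last}
$\cC_0\Rightarrow\cP$.
\end{proposition}

\begin{proof}
Take $\Sigma=\mathcal N^-$ in Lemma \ref{lem:lie}, and let $\cL$ consist of
the functions $S\mapsto S[\omega]$, $\omega\in\Omega$. By \eqref{eq:C0} the lemma
applies on $\cC_0$, and its part (i) is condition (i) of Proposition
\ref{prop:step}. If $S=S'+\alpha I$ with $S'\in\cC_0$ and $\alpha>0$, then
$S[\omega]\ge\alpha|\omega|^2-\tau(S')$ on the closed set $\Omega$. So the minimum
is attained, and part (ii) of the lemma gives condition (ii). Since
$\mathcal N^-$ is invariant under complex scaling, we obtain
$$\cC_0\Rightarrow\cC':=\{S\in\cK_2:\ S[X+Y]\ge0\text{ for all }
X\in\wedge^+_{\mathbb C},\ Y\in\mathcal N^-\}.$$
The same argument, with $\wedge^+$ and $\wedge^-$ interchanged and
$\Sigma=\wedge^+_{\mathbb C}$, gives $\cC'\Rightarrow\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HI}]
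We may assume $\varepsilon\le1$. By Propositions \ref{prop:ind} and
\ref{prop:last}, $\cK_0\Rightarrow\cP$. Let $\delta$ be the constant that
corresponds to $\varepsilon$. The hypothesis implies
$\Rm+(\delta|\tau|+K)I\in\cK_0$. Fix $t\in(0,T]$ and rescale the flow on
$[0,t]$ parabolically by the factor $\kappa=(K+1/t)/\delta$. The new time
interval has length at least $1/\delta$, and $K/\kappa\le\delta$. So
\eqref{eq:hyp} holds on its last subinterval of length $1/\delta$. Scaling
back, we get $\nu\ge-\varepsilon(|\tau|+\kappa)$ at time $t$. This proves the
theorem with $\Lambda=\varepsilon/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:HI} with $K=0$ on $[t-T,t]$. At time $t$ we get
$\nu\ge-\varepsilon|R|-\Lambda/T$. Let $T\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{corollary}
Let $(M^4,g(t))$, $t\in[0,T)$, be a complete Ricci flow whose isotropic
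curvature is bounded from below by a constant. Then every smooth pointed
limit of rescalings $\kappa_ig(t_i+t/\kappa_i)$, with $t_i\to T$ and
$\kappa_i\to\infty$, has nonnegative curvature operator, whether or not the
limit is complete.
\end{corollary}

\begin{proof}
The last term in Theorem \ref{thm:HI} scales to zero. So the limit satisfies
$\nu\ge-\varepsilon|R|$ for every $\varepsilon>0$.
\end{proof}

Cao-Xie \cite[Theorem 1.2]{CX} described the steady solitons with
$\iota\ge0$ and special holonomy. For holonomy $SO(4)$ they obtained $\iota>0$
and 2-positive Ricci curvature. We can now strengthen this case.

\begin{corollary}
A complete four-dimensional gradient steady soliton with nonnegative
isotropic curvature has nonnegative curvature operator. If its restricted
holonomy group is $SO(4)$, then it has positive curvature operator and is
diffeomorphic to $\mathbb R^4$.
\end{corollary}

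\begin{proof}
By \cite{Z2} the soliton generates a complete eternal solution, so
$\Rm\ge0$ by Theorem \ref{thm:main}. By Hamilton's strong maximum principle
\cite[Section 8]{Ha86} and self-similarity, the image of $\Rm$ is parallel.
By the Ambrose-Singer theorem it is the holonomy algebra. If this is
$\mathfrak{so}(4)$, then $\Rm>0$. Compact steady solitons are Ricci-flat, so
$M$ is noncompact, and it is diffeomorphic to $\mathbb R^4$ by the soul
theorem \cite{CG}.
\end{proof}

\end{document}
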